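\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\even}{even}
\DeclareMathOperator{\E}{E}
\newcommand{\GOE}{\mathrm{GOE}}
\newcommand{\aGUE}{\mathrm{aGUE}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eqd}{\overset{\mathrm d}{=}}

\title{The Singular Values of the GOE Without Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Bornemann and La~Croix, the second, fourth, \dots\
largest singular values of a real symmetric Gaussian matrix have the same
joint law as the distinct positive singular values of a skew-symmetric
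one. We prove this by comparing the lengths of rows. The rows of the
symmetric matrix have, in law, the same lengths as those of the
skew-symmetric matrix with one Gaussian column adjoined. Orthogonal
invariance extends this equality to the Gram matrices, and interlacing
does the rest. No eigenvalue density, Jacobian or determinant enters the
proof, and it is the same for even and odd order. Two further known results
follow in a few lines each: the description of the remaining singular
values by independent $\chi$-variables, and the theorem of Bornemann and
Forrester for the symmetric Jacobi and Cauchy ensembles.
\end{abstract}

\maketitle

\section{Introduction}\label{section:introduction}

This paper gives a short proof of a relation between the singular values
of the symmetric and of the skew-symmetric part of a Gaussian matrix. Let
the entries of $X\in\R^{n\times n}$ be independent standard normal
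variables and, with a prime for the transpose, put
\[
G=(X+X')/2,\qquad A=(X-X')/2.
\]
The law of $G$ is the Gaussian orthogonal ensemble (GOE), and that of $A$
is known as the anti-GUE. List the singular values of $G$ in decreasing
order and let $\even|\GOE_n|$ be the vector of those in even position. The
nonzero singular values of $A$ come in equal pairs; let $\aGUE_n$ be the
decreasing vector that contains one member of each pair. The main theorem
of \cite{BLC} reads as follows.

\begin{theorem}[Bornemann and La~Croix]\label{thm:main}
For every order $n$, with $\eqd$ standing for equality in law,
\begin{equation}\label{eqn:main}
\even|\GOE_n|\eqd\aGUE_n .
\end{equation}
\end{theorem}

The earlier proofs known to us all pass through the joint density of the
singular values of $G$. They start from the eigenvalue density of the GOE,
sum the modulus of its Vandermonde factor over the $2^n$ choices of signs,
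and factorize this sum \cite[Sect.~2]{BLC}. The odd-position values are then
removed, either by a change of variables whose Jacobian is a Cauchy
determinant \cite[Sects.~3--4]{BLC}, or by a determinantal integration
carried out separately for each parity of $n$ \cite[Sect.~7]{BLC}. Finally,
the outcome is compared with the known density of the anti-GUE. Bornemann and
Forrester \cite{BF} extended the integration to other weights and related it
to the Dixon--Anderson integral; this is also the route described in the
survey \cite[Sect.~2.2]{Survey}. For even $n$, the gap probability formula
implied by \eqref{eqn:main} goes back to Forrester \cite{EvenSymm}.

Our \emph{first} and principal contribution
(Sections~\ref{section:gram} and~\ref{section:even}) is a proof that needs
none of these steps. It uses only the spectral theorem, the max-min
principle, and the uniqueness theorem for characteristic functions. Its core
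is an identity between matrices.

\begin{theorem}\label{thm:gram}
Let $b\in\R^n$ be a standard normal vector independent of $X$, and let
$H=(b\;\;A)$ be the $n\times(n+1)$ matrix formed by adjoining it to $A$. Then
\begin{equation}\label{eqn:gram}
GG'\eqd HH'=bb'+AA'.
\end{equation}
\end{theorem}

\noindent
Both sides are orthogonally invariant, so only their diagonals have to be
compared. The diagonals consist of sums of squares, in which the signs that
distinguish a symmetric from a skew-symmetric matrix disappear.
Theorem~\ref{thm:main} then follows because each even-position singular value
of $H$ lies between two equal singular values of $A$.

The matrix $H$ and this interlacing property are taken from
\cite[Sects.~3--4]{BLC}. There it is deduced, from a sharpened form of
Theorem~\ref{thm:main}, that the singular values of $G$ and $H$ agree in law,
which by invariance is equivalent to \eqref{eqn:gram}. What we add is the
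direct proof of \eqref{eqn:gram}, which allows the implication to be
reversed. The idea of explaining a decimation identity by a rank-one
perturbation of a matrix with double eigenvalues is due to Forrester and
Rains \cite{FR2005}, who identify the perturbed ensembles by computing their
densities. That an invariant ensemble is determined by its diagonal is
standard as well: in the unitary case it underlies the derivative principle,
see Kieburg and Zhang \cite{KZ} and the references there. We include proofs of
both of these ingredients.

Our \emph{second} contribution is to recover the known refinements of
Theorem~\ref{thm:main} from the same identity. Conditioning on $A$
(Section~\ref{section:odd}) gives the independent $\chi$-variables that encode
the odd-position singular values in \cite{BLC}. Integrating over $b$
(Section~\ref{section:weights}) gives the Jacobi and Cauchy cases of
\cite{BF}. Neither section is needed for Theorem~\ref{thm:main}.

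\medskip\noindent\textbf{Notation.}
As in \cite{BLC}, we write $n=2m+\mu$ with $\mu\in\{0,1\}$, and
$\hat m=m+\mu$. For a real matrix $M$ with $n$ rows,
$\sigma_1(M)\geq\dots\geq\sigma_n(M)$ are the square roots of the eigenvalues
of $MM'$. If $A$ is any real skew-symmetric matrix of order $n$, then $iA$ is
Hermitian with complex conjugate $-iA$. Its eigenvalues are therefore
$\pm s_1,\dots,\pm s_m$, where $s_1\geq\dots\geq s_m\geq0$, together with a
zero if $\mu=1$. Since $AA'=(iA)^2$,
\begin{equation}\label{eqn:pairs}
\sigma_{2j-1}(A)=\sigma_{2j}(A)=s_j(A)\qquad(j=1,\dots,m).
\end{equation}
For Gaussian $A$ the eigenvalues are almost surely simple, their discriminant
being a nonzero polynomial in the entries. Thus $s_1>\dots>s_m>0$ almost
surely, and $\aGUE_n=(s_1(A),\dots,s_m(A))$.

\section{Distribution of the Gram Matrices}\label{section:gram}

In this section we prove Theorem~\ref{thm:gram}. A real symmetric random
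matrix $W$ is called \emph{invariant} if $QWQ'\eqd W$ for each fixed
orthogonal matrix $Q$.

\begin{lemma}\label{lem:diagonal}
The law of an invariant matrix $W$ is determined by the joint law of its
diagonal entries.
\end{lemma}

\begin{proof}
Write a fixed symmetric matrix as $T=Q'DQ$, with $Q$ orthogonal and
$D=\diag(d_1,\dots,d_n)$. Then
\[
\tr(TW)=\tr(D\,QWQ')\eqd\tr(DW)=d_1W_{11}+\dots+d_nW_{nn}.
\]
Hence the law of the diagonal determines $T\mapsto\E e^{i\tr(TW)}$, which is
the characteristic function of $W$ on the Euclidean space of symmetric
matrices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gram}]
For orthogonal $Q$, the map $(X,b)\mapsto(QXQ',Qb)$ is a linear isometry and
so preserves the standard normal law. It conjugates $G$, $A$ and $bb'$ by
$Q$. Therefore $GG'$ and $HH'$ are invariant. As $A_{jj}=0$, their diagonal
entries are
\begin{equation}\label{eqn:rows}
(GG')_{jj}=G_{jj}^2+\sum_{k<j}G_{kj}^2+\sum_{k>j}G_{jk}^2,\qquad
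(HH')_{jj}=b_j^2+\sum_{k<j}A_{kj}^2+\sum_{k>j}A_{jk}^2 .
\end{equation}
The two diagonals thus arise by applying one and the same function to the
families
\[
\bigl((G_{jj})_{j},\,(G_{jk})_{j<k}\bigr)\qquad\text{and}\qquad
\bigl((b_j)_{j},\,(A_{jk})_{j<k}\bigr).
\]
Each family consists of independent centered normal variables, of variance
$1$ in the first group and $1/2$ in the second. So the diagonals have the same
joint law, and Lemma~\ref{lem:diagonal} gives \eqref{eqn:gram}.
\end{proof}

\begin{remark}
Setting the two families equal to each other matches the diagonals only. For
$n=2$, the off-diagonal entries of $GG'$ and $HH'$ would then be
$G_{12}(G_{11}+G_{22})$ and $G_{11}G_{22}$. Invariance spares us from ever
looking at such entries.
\end{remark}

\section{The Even Singular Values}\label{section:even}

It remains to locate the even-position singular values of $H$. This step is
deterministic: it is classical interlacing, applied to the pairs in
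\eqref{eqn:pairs}.

\begin{lemma}\label{lem:pinch}
For any real skew-symmetric $A$ of order $n$ and any $b\in\R^n$, the matrix
$H=(b\;\;A)$ satisfies $\sigma_{2j}(H)=s_j(A)$ for $j=1,\dots,m$.
\end{lemma}

\begin{proof}
The Courant--Fischer principle states that
\[
\sigma_k(M)=\max_{\dim V=k}\;\min_{x\in V,\,\|x\|=1}\|M'x\|,
\]
where $V$ runs over subspaces of $\R^n$. From
$\|H'x\|^2=\|A'x\|^2+(b'x)^2$ we get $\sigma_{2j}(H)\geq\sigma_{2j}(A)$. On the
other hand, every $V$ of dimension $2j$ contains a subspace of dimension
$2j-1$ orthogonal to $b$, on which $\|H'x\|=\|A'x\|$. Hence
\[
\sigma_{2j}(A)\leq\sigma_{2j}(H)\leq\sigma_{2j-1}(A),
\]
and both bounds equal $s_j(A)$ by \eqref{eqn:pairs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:gram} and Lemma~\ref{lem:pinch},
\[
\even|\GOE_n|=\bigl(\sigma_{2j}(G)\bigr)_{j=1}^m
\eqd\bigl(\sigma_{2j}(H)\bigr)_{j=1}^m
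=\bigl(s_j(A)\bigr)_{j=1}^m=\aGUE_n.\qedhere
\]
\end{proof}

\section{The Odd Singular Values}\label{section:odd}

The first proof in \cite{BLC} yields more than Theorem~\ref{thm:main}: it
turns the odd-position singular values into independent variables. This
information is also contained in \eqref{eqn:gram}. We extract it with the
secular equation for a rank-one perturbation, which is the tool used in
\cite{BLC,FR2005}, but no Jacobian is required here.

\begin{theorem}[{Bornemann and La~Croix \cite[Sect.~4]{BLC}}]\label{thm:odd}
Put $t_j=\sigma_{2j-1}(G)$ for $j\leq\hat m$ and $s_j=\sigma_{2j}(G)$ for
$j\leq m$, and let $s_{m+1}=0$ if $\mu=1$. With $k$ ranging over
$1,\dots,\hat m$, the formula
\begin{equation}\label{eqn:r}
r_j^2=-\frac{\prod_{k}(s_j^2-t_k^2)}{\prod_{k\neq j}(s_j^2-s_k^2)}
\qquad(j=1,\dots,\hat m)
\end{equation}
almost surely defines positive numbers $r_j$. The variables
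$r_1,\dots,r_{\hat m}$ and the vector $(s_1,\dots,s_m)$ are mutually
independent. The law of $r_j$ is $\chi_2$ for $j\leq m$, and that of $r_{m+1}$
is $\chi_1$ if $\mu=1$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:gram} we may define $t$ and $s$ from $H$ in place of $G$,
and then $s_j=s_j(A)$ for $j\leq m$ by Lemma~\ref{lem:pinch}. Almost surely,
$AA'$ has the distinct eigenvalues $s_1^2,\dots,s_{\hat m}^2$, whose
eigenspaces are mutually orthogonal and have dimension two for $j\leq m$ and
one for $j=m+1$. Let $\rho_j$ be the length of the projection of $b$ onto the
$j$th eigenspace. Given $A$, the $\rho_j$ are independent and have the stated
$\chi$-laws. Since this conditional law does not depend on $A$, they are also
independent of $A$.

To identify $\rho_j$ with $r_j$, take $z$ outside the spectrum of $AA'$ in
\[
\det(zI-HH')=\det(zI-AA')\,\bigl(1-b'(zI-AA')^{-1}b\bigr)
\]
and cancel the common factor $\prod_{k\leq m}(z-s_k^2)$. This leaves
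\[
\prod_{k=1}^{\hat m}(z-t_k^2)=\prod_{k=1}^{\hat m}(z-s_k^2)\cdot
\Bigl(1-\sum_{l=1}^{\hat m}\frac{\rho_l^2}{z-s_l^2}\Bigr).
\]
Letting $z\to s_j^2$ shows that the right-hand side of \eqref{eqn:r} equals
$\rho_j^2$.
\end{proof}

\section{The Jacobi and Cauchy Ensembles}\label{section:weights}

Finally, we change the weight. For $a>-1$ consider
\[
w_1(x)=(1+\kappa x^2)^p,\qquad w_2(x)=(1+\kappa x^2)^{2p+1},
\]
both set to zero where $1+\kappa x^2\leq0$. The symmetric Jacobi case is
$(\kappa,p)=(-1,a)$, and the Cauchy case is $(\kappa,p)=(1,-(n+a+1)/2)$. Let
$dG$ and $dA$ denote Lebesgue measure in the entries $(G_{jk})_{j\leq k}$ and
$(A_{jk})_{j<k}$, respectively.

\begin{theorem}[{Bornemann and Forrester \cite[Thm.~1]{BF}}]\label{thm:weights}
Draw a symmetric matrix $G$ and a skew-symmetric matrix $A$, both real and of
order $n$, from the probability measures proportional to
\begin{equation}\label{eqn:measures}
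\prod_{k=1}^n w_1(\sigma_k(G))\,dG\qquad\text{and}\qquad
\prod_{j=1}^m w_2(s_j(A))\,dA .
\end{equation}
Then $(\sigma_{2j}(G))_{j=1}^m\eqd(s_j(A))_{j=1}^m$.
\end{theorem}

\begin{proof}
In Theorem~\ref{thm:gram}, the entries of $G$ and of $(b,A)$ have the
densities $c\,e^{-\tr(GG')/2}$ and $c\,e^{-\tr(HH')/2}$, with the same constant
$c$. Testing \eqref{eqn:gram} against $F(W)e^{\tr(W)/2}$ therefore gives
\begin{equation}\label{eqn:flat}
\int F(GG')\,dG=\iint F(bb'+AA')\,db\,dA
\end{equation}
for every Borel function $F\geq0$. Write $\det_+^p$ for the $p$th power of the
determinant on positive definite matrices, extended by zero to all other
symmetric matrices, so that
$\prod_k w_1(\sigma_k(G))=\det_+^p(I+\kappa GG')$. With $M=I+\kappa AA'$,
Lemma~\ref{lem:pinch} and \eqref{eqn:flat} yield, for Borel $f\geq0$,
\[
\int f\bigl((\sigma_{2j}(G))_j\bigr)\prod_{k=1}^n w_1(\sigma_k(G))\,dG
=\int f\bigl((s_j(A))_j\bigr)
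\Bigl(\int{\det}_+^p(M+\kappa bb')\,db\Bigr)\,dA .
\]
If $M$ is not positive definite, then $\kappa=-1$, and both the inner integral
and $\prod_j w_2(s_j(A))$ vanish. Otherwise we substitute $b=M^{1/2}u$ and use
$\det M=\prod_j(1+\kappa s_j(A)^2)^2$ to obtain
\[
\int{\det}_+^p(M+\kappa bb')\,db
=(\det M)^{p+1/2}\int_{\R^n}w_1(\|u\|)\,du
=C\prod_{j=1}^m w_2(s_j(A)).
\]
The constant $C=\int w_1(\|u\|)\,du$ is positive, and it is finite because
$a>-1$. Dividing by the case $f=1$ completes the proof.
\end{proof}

\begin{remark}
In \cite{BF} the two ensembles are specified by their eigenvalues. By the
classical Jacobian formulae, see \cite[Ch.~3 and Sect.~13.1]{Mehta}, the
measures \eqref{eqn:measures} induce densities proportional to
\[
\prod_{k}w_1(\lambda_k)\prod_{j<k}|\lambda_j-\lambda_k|
\qquad\text{and}\qquad
\prod_{j}s_j^{2\mu}w_2(s_j)\prod_{j<k}(s_j^2-s_k^2)^2,
\]
which are integrable for $a>-1$ and are the densities used there. These
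formulae serve only to identify the ensembles. The proof above shows where
the exponent $2p+1$ comes from: integration over the extra column raises $p$
to $p+\tfrac12$, and the pairing \eqref{eqn:pairs} doubles it.
\end{remark}

\end{document}
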